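# REFLEXIVE SUBGROUPS OF THE BAER-SPECKER GROUP IN ZFC

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Eklof and Mekler asked whether every dual abelian group $G$ of infinite rank is isomorphic to $G\oplus\mathbb Z$. Göbel and Shelah found reflexive counterexamples under $\diamondsuit_{\aleph_1}$, under the continuum hypothesis, and under Martin's axiom. We show that no additional axiom is needed. In the first part of the paper we construct, in ZFC, slender reflexive subgroups of the Baer-Specker group whose endomorphisms are scalars modulo maps of finite rank. The construction works over any countable principal ideal domain which is not a field. It realizes every countable free algebra and yields essentially rigid families of the largest possible size. In the last part we obtain, again in ZFC, a Hopfian reflexive group of cardinality $\lambda^{\aleph_0}$ for every infinite cardinal $\lambda$. So there are arbitrarily large counterexamples, and Shelah's conjecture that there are arbitrarily large reflexive groups holds.

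## 1. INTRODUCTION

Our ground ring $R$ is a countable principal ideal domain which is not a field. The main case is $R=\mathbb Z$. We work in ZFC and write $\mathfrak c=2^{\aleph_0}$. The dual of a module $G$ is $G^*=\operatorname{Hom}(G,R)$, and $G$ is *reflexive* (Bass [2]) if the evaluation map $G\to G^{**}$ is bijective. A module is *slender* if every homomorphism from $R^\omega$ into it kills almost all unit vectors. It is *Hopfian* if its surjective endomorphisms are injective. A Hopfian module $G$ is not isomorphic to $G\oplus C$ for any $C\ne0$.

Problem 12 of Eklof and Mekler [6, p. 455] asks whether $G\cong G\oplus\mathbb Z$ for every dual group $G$ of infinite rank. Göbel and Shelah gave reflexive counterexamples assuming $\diamondsuit_{\aleph_1}$ in [7], CH in [8], and Martin's axiom in [9]. Whether such examples exist in ZFC was left open in [7, 8].

A second problem concerns the size of reflexive groups. Large free groups cease to be reflexive at the first measurable cardinal. Shelah [12] constructed a reflexive group of that cardinality. He conjectured that there are reflexive groups of arbitrarily large cardinality, and proved this under additional hypotheses. In Section 3 we settle both problems at once.

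**Theorem 1.1.** *For every infinite cardinal $\lambda$ there is a reflexive module $G$ such that $G$ and $G^*$ are slender, Hopfian and of cardinality $\lambda^{\aleph_0}$. In particular $G\not\cong G\oplus R$.*

These modules are assembled from submodules of the Baer-Specker module $P=R^\omega$. Let $S=\bigoplus_{i\in\omega}R\mathbf e_i$, let $\mathbb D$ be the $R$-adic closure of $S$ in $P$, and let $\Phi(a,b)=\sum_i a_ib_i$ be the scalar product on $\mathbb D$. It takes values in the completion $\widehat R$. We write $\subseteq_*$ for pure inclusion and $\operatorname{Fin}H$ for the ideal of endomorphisms of $H$ with image of finite rank. Our main result is the following.

**Theorem 1.2.** *Let $\Lambda\neq0$ be an $R$-algebra which is free of at most countable rank as an $R$-module. There are pairs $(H_1^z,H_2^z)$, indexed by the $2^{\mathfrak c}$ functions $z:\mathfrak c\to2$, with the following properties for $i=1,2$.*

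(i) *$S\subseteq H_i^z\subseteq_*\mathbb D$ and $|H_i^z|=\mathfrak c$.*

(ii) *$H_i^z$ is $\aleph_1$-free and slender.*

(iii) *$\Phi$ maps $H_1^z\times H_2^z$ into $R$ and identifies each of the two modules with the dual of the other. Both are reflexive.*

(iv) *$\operatorname{End}H_1^z=\Lambda\oplus\operatorname{Fin}H_1^z$ and $\operatorname{End}H_2^z=\Lambda^{\rm op}\oplus\operatorname{Fin}H_2^z$.*

(v) *If $z\ne z'$, then every homomorphism $H_i^z\to H_i^{z'}$ has finite rank.*

(vi) *If $\Lambda=R$, then $H_i^z$ is Hopfian, so $H_i^z\oplus R\not\cong H_i^z$. It is also essentially indecomposable: in any decomposition into two summands, one has finite rank.*

For $\Lambda=R=\mathbb Z$ and a single $z$, this is the main theorem of [9] with Martin's axiom removed. A realization of algebras by reflexive modules under CH is indicated in [8]. The closest earlier result in ZFC that we know is due to Corner and Göbel [4], who removed CH from a theorem of Blass and Göbel [3]. They obtain a pure subgroup $H$ of $\mathbb Z^\omega$ with $\operatorname{End}H=\mathbb Z\oplus\operatorname{Fin}H$ and a dual of cardinality $\mathfrak c$, but do not assert that $H$ is a dual group.

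Theorem 1.2 is sharp in three respects. The module $P$ has only $2^{\mathfrak c}$ subsets. A countable algebra of endomorphisms of a module as in (i) embeds in $P^\omega$ and so must be free. Finally, ZFC cannot provide examples of cardinality less than $\mathfrak c$; see the remark at the end of Section 2.

The duality given by $\Phi$ is taken from [9], and the technique for adding an element subject to countably many constraints comes from [3, 7]. Martin's axiom was used in [9] to meet fewer than $\mathfrak c$ constraints at once. We arrange instead that only countably many constraints ever arise. Each new element of $H_1$ is placed at finitely many points of a Cantor space, and each new element of $H_2$ at finitely many points of a second one. Elements can conflict only if their points are incident, in a geometry built from simplicial boundary matrices. New points can always be chosen incident with only countably many old ones. This choice is in the spirit of Mazurkiewicz's two-point set [11], and the use of a tree to limit conflicts resembles constructions of almost disjoint families such as [13].

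## 2. REFLEXIVE MODULES OF CARDINALITY $2^{\aleph_0}$ IN ZFC

Let $Q$ be the quotient field of $R$ and fix a prime $p$ of $R$. Choose nonzero $q_n\in R$ with $q_n\mid q_{n+1}$ such that every nonzero element of $R$ divides some $q_n$. Then $\widehat R=\varprojlim R/q_nR$ is torsion-free and $R\subseteq_*\widehat R$. We use two classical facts (see [6]): $R$ is slender, and $P$ is $\aleph_1$-free, that is, its countable submodules are free.

For an infinite set $I$ put $P_I=R^I$ and $S_I=R^{(I)}$, and let
$$\mathbb D_I=\{a\in P_I:\text{ for each } n,\ q_n\mid a_i\text{ for almost all }i\in I\}.$$
We omit the subscript when $I=\omega$. The sum $\Phi(a,b)=\sum a_ib_i$ converges in $\widehat R$ as soon as one of $a,b$ is in $\mathbb D_I$. If $S_I\subseteq H\subseteq_*\mathbb D_I$, then $H=S_I+q_nH$ for all $n$. Hence a homomorphism from $H$ into $\widehat R$ or $P_I$ is determined by its values on $S_I$. We refer to this as *continuity*.

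We also need the following familiar fact (compare [7, Observation 1.1]).

(2.1) *If $0\ne r_n\in q_nR$ for all $n$, then some subsum of $\sum r_n$ lies in $\widehat R\setminus R$.*

Indeed, choose $n_0<n_1<\cdots$ with $q_{n_{k+1}}\nmid r_{n_k}$. Different subsets of $\{n_k:k\in\omega\}$ give different sums, and $R$ is countable.

Put $\Omega=Q^{(\omega)}\supseteq S$. A *form* is a $Q$-bilinear map $\Psi:\Omega\times\Omega\to Q$. It is *integral* if $\Psi(S,S)\subseteq R$, and then it extends continuously to a bilinear map $\mathbb D\times\mathbb D\to\widehat R$. For subspaces $U,V$, the *rank of $\Psi$ on $U\times V$* is the rank of the induced map $U\to\operatorname{Hom}_Q(V,Q)$. It is finite exactly when $\Psi$ vanishes on $U'\times V'$ for some subspaces $U'\subseteq U$ and $V'\subseteq V$ of finite codimension.

We first let $\Lambda$ act on $P$. For algebras over a field, representations of the following kind are known from [10].

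**Lemma 2.1.** *$\Lambda$ has an $R$-basis in which the matrix of every left multiplication is row- and column-finite.*

**Proof.** We may assume that the rank is infinite. Take the coordinate functionals of some basis, compose them with all left multiplications, and let $L$ be the pure submodule of $\Lambda^*$ that these maps generate. Then $L$ is countable and closed under composition with left multiplications. By back and forth we choose $f_i\in\Lambda$ and $g_i\in L$ with $g_i(f_j)=\delta_{ij}$ which generate $\Lambda$ and $L$. Suppose they are given for $i<n$.

To capture $f\in\Lambda$, consider $f-\sum_{i<n}g_i(f)f_i$. If it is nonzero, write it as a multiple of an element $f_n$ whose coordinates generate the unit ideal. Choose $g\in L$ with $g(f_n)=1$ and put $g_n=g-\sum_{i<n}g(f_i)g_i$.

To capture $g\in L$, consider $g-\sum_{i<n}g(f_i)g_i$. If it is nonzero, write it as a multiple of a surjective functional $g_n\in L$. Choose $f$ with $g_n(f)=1$ and put $f_n=f-\sum_{i<n}g_i(f)f_i$.

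In the end the $f_i$ form a basis. For $\rho\in\Lambda$, each $\rho f_j$ is a finite combination of the $f_i$, and each $g_i\circ\rho$ is a finite combination of the $g_j$. $\square$

Identify $S$ with $\bigoplus_{n\in\omega}\Lambda$, so that the $\mathbf e_i$ enumerate the copies of this basis. Then $\Omega=\bigoplus_{n\in\omega}Q\Lambda$, where $Q\Lambda=Q\otimes\Lambda$. Each $\rho\in\Lambda$ acts by a row- and column-finite matrix, so $\rho$ and its transpose $\rho^\top$ act on $S$, $\mathbb D$ and $P$. Put
$$\Phi_\rho(a,b)=\Phi(\rho a,b)=\Phi(a,\rho^\top b).$$
For $\rho\in\Lambda$ this is defined if $a$ or $b$ is in $\mathbb D$, and it lies in $R$ if $a$ or $b$ is in $S$. On $\Omega\times\Omega$ the same formula defines a form for every $\rho\in Q\Lambda$. This form has infinite rank if $\rho\ne0$.

Next we construct the geometry. Fix $k\in\omega$ and put $d=2^{k+1}$. Let $X_k$ and $Y_k$ be the sets of all subsets of $\{0,\dots,2d\}$ of size $d$ and $d+1$, respectively. Clearly:

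(2.2) *Two distinct members of $X_k$ lie in at most one common member of $Y_k$. Two distinct members of $Y_k$ contain at most one common member of $X_k$.*

Let $M_k(\xi,\eta)$ be the coefficient of $\xi\in X_k$ in the simplicial boundary of $\eta\in Y_k$. It is $\pm1$ if $\xi\subset\eta$, and $0$ otherwise.

Every nonzero $Q$-linear combination of the columns of $M_k$ has more than $d$ nonzero entries. Indeed, it is a cycle. If $\xi$ is in its support, then each of the $d$ subsets of $\xi$ of size $d-1$ lies in another member of the support, and these members are distinct.

The same bound holds for a nonzero combination of the rows, which is a cocycle. If $\eta$ is in its support, then each of the $d$ supersets of $\eta$ of size $d+2$ contains another member of the support, and again these are distinct.

Let $r$ be the rank of $M_k$ over $Q$. Factor $M_k(\xi,\eta)=w_\xi\cdot w_\eta$, where each of the families $(w_\xi)_{\xi\in X_k}$ and $(w_\eta)_{\eta\in Y_k}$ spans $Q^r$. For $0\neq w\in Q^r$, the vector $(w_\xi\cdot w)_\xi$ is a nonzero combination of columns, and $(w\cdot w_\eta)_\eta$ is a nonzero combination of rows. Hence:

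(2.3) *A proper subspace of $Q^r$ omits $w_\xi$ for more than $2^{k+1}$ indices $\xi$, and omits $w_\eta$ for more than $2^{k+1}$ indices $\eta$.*

For $w=(w_1,\dots,w_r)\in Q^r$ define $J_k(w):\Omega\to\Omega$ by
$$J_k(w)(u_0,u_1,\dots)=(w_1u_0,\dots,w_ru_0,\ w_1u_1,\dots,w_ru_1,\ \dots)\qquad(u_n\in Q\Lambda).$$
This is linear in $w$, the images of the $J_k(w)$ span $\Omega$, and
$$\Phi_\rho(J_k(w)u,J_k(w')v)=(w\cdot w')\,\Phi_\rho(u,v).\tag{2.4}$$

Let $X=\prod_kX_k$ and $Y=\prod_kY_k$. Finite initial segments of their points are called *$X$-nodes* and *$Y$-nodes*. For a node $s$ of length $n$, of either kind, put
$$\iota_s=J_0(w_{s(0)})\circ\cdots\circ J_{n-1}(w_{s(n-1)}),\qquad U_s=\iota_s\Omega.$$
For the empty node, $\iota_s$ is the identity. The space $U_s$ decreases as $s$ is extended.

Points $x\in X$ and $y\in Y$ are *incident* if $x(k)\subset y(k)$ for all $k$. The same definition applies to nodes of equal length. A set $T$ of nodes of one kind is *thick* if it contains the empty node and each $s\in T$ of length $k$ has at least $2^{k+1}$ immediate successors in $T$. A *branch* of $T$ is a point all of whose finite initial segments are in $T$.

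**Lemma 2.2.** (a) *Let $s$ be an $X$-node and $t$ a $Y$-node of the same length, and let $0\ne\rho\in Q\Lambda$. Then $\Phi_\rho$ has infinite rank on $U_s\times U_t$ if $s,t$ are incident, and vanishes there otherwise.*

(b) *Let $\mathcal I$ be a nonempty family of subspaces of $\Omega$, closed under subspaces and finite sums, with $\Omega\notin\mathcal I$. Then $\{s:U_s\notin\mathcal I\}$ is thick.*

(c) *For $c\in P\setminus\mathbb D$ there is a thick set $T$ with the following property. If $s\in T$ and $d_1,\dots,d_m\in\mathbb D$, then some $u\in U_s$ satisfies $\Phi(u,c)\ne0$ and $\Phi(u,d_j)=0$ for all $j$.*

*Parts* (b) *and* (c) *hold for either kind of node.*

**Proof.** Part (a) follows from (2.4).

For (b), let $s$ have length $k$. The $w$ with $\iota_sJ_k(w)\Omega\in\mathcal I$ form a subspace of $Q^r$. It is proper if $U_s\notin\mathcal I$, so (2.3) applies.

For (c), let $Q\mathbb D$ be the span of $\mathbb D$ in $Q^\omega=\operatorname{Hom}_Q(\Omega,Q)$. It is preserved by the transposes of all $J_k(w)$. Put $T=\{s:\iota_s^\top c\notin Q\mathbb D\}$. The empty node is in $T$ because $\mathbb D\subseteq_*P$.

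If $s\in T$ has length $k$, then the $w$ with $J_k(w)^\top\iota_s^\top c\in Q\mathbb D$ form a subspace of $Q^r$. This subspace is proper, because $\iota_s^\top c$ is obtained by interlacing the $r$ sequences $J_k(w)^\top\iota_s^\top c$ with $w$ a unit vector. So $T$ is thick by (2.3).

If there were no $u$ as required, then $\iota_s^\top c$ would be a $Q$-linear combination of the $\iota_s^\top d_j$. It would then lie in $Q\mathbb D$. $\square$

The next lemma takes over the role of Martin's axiom.

**Lemma 2.3.** *Let $T$ be a thick set of $X$-nodes and let $D\subseteq Y$ with $|D|<\mathfrak c$. Then $T$ has $\mathfrak c$ branches each of which is incident with only countably many points of $D$. The same holds with $X$ and $Y$ interchanged.*

**Proof.** Recursively choose a binary splitting tree inside $T$ whose $2^{k+1}$ nodes of length $k+1$ have pairwise different last entries. Thickness permits this. The branches of this tree form a Cantor set $C\subseteq X$, and any two of its points differ at almost all coordinates.

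For $y\in Y$, the set $C_y$ of points of $C$ incident with $y$ is closed. So it is countable or has cardinality $\mathfrak c$. If $C_y$ is countable for all $y\in D$, then $\mathfrak c$ points of $C$ are incident with no point of $D$.

Otherwise fix $y_0$ with $|C_{y_0}|=\mathfrak c$. If $C_y\cap C_{y_0}$ contains two points, then (2.2) gives $y(k)=y_0(k)$ for almost all $k$. Only countably many $y$ agree with $y_0$ almost everywhere. Each other $y\in D$ is therefore incident with at most one point of $C_{y_0}$. Removing these fewer than $\mathfrak c$ points from $C_{y_0}$ leaves the required branches. The argument is symmetric in $X$ and $Y$. $\square$

We also need a version of Amitsur's lemma [1] on locally linearly dependent maps.

**Lemma 2.4.** *Let $\Psi,\Psi_1,\dots,\Psi_m$ be forms and let $U,V$ be subspaces of $\Omega$. Suppose that $\Psi-\Psi'$ has infinite rank on $U\times V$ for every $\Psi'$ in the span of the $\Psi_j$. Then there is $(u,v)\in U\times V$ with $\Psi(u,v)\ne0$ and $\Psi_j(u,v)=0$ for all $j$.*

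**Proof.** Let $B=(\Psi,\Psi_1,\dots,\Psi_m)$. Replace $U$ and $V$ by subspaces of finite codimension for which the span $N\subseteq Q^{m+1}$ of $B(U,V)$ has least dimension. The hypothesis is preserved, and passing to further subspaces of finite codimension does not change $N$.

We can therefore recursively choose pairs $(u_i,v_i)$ such that $B(u_i,v_j)=0$ for $i\ne j$ and the $B(u_i,v_i)$ form a basis of $N$. Then every element of $N$ is a value $B(\sum t_iu_i,\sum v_i)$ with $t_i\in Q$. If $(1,0,\dots,0)$ were not in $N$, some $\Psi-\Psi'$ would vanish on $U\times V$. $\square$

For a finite subset $F$ of $X$ or of $Y$ put $U_{F,n}=\sum_{x\in F}U_{x\restriction n}$. An element $a$ is *located at $F$* if
$$a=\sum_{n\in\omega}u_n,\qquad u_n\in q_nS\cap U_{F,n},$$
where the first $n$ coordinates of $u_n$ vanish. The sum converges coordinatewise and $R$-adically, so $a\in\mathbb D$, and scalar products and integral forms can be evaluated term by term.

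(2.5) *Let $a$ be located at $F\subseteq X$ and $b$ at $F'\subseteq Y$. If no point of $F$ is incident with a point of $F'$, then $\Phi_\rho(a,b)\in R$ for all $\rho\in\Lambda$.*

Indeed, by Lemma 2.2(a) there is $k$ with $\Phi_\rho(U_{F,k},U_{F',k})=0$. Subtracting the first $k$ terms from the two series changes $\Phi_\rho(a,b)$ by an element of $R$, and the two tails have product $0$.

**Definition 2.5.** *A sequence $(a_\alpha,b_\alpha,F_\alpha,F'_\alpha)_{\alpha<\tau}$ is admissible if the following holds.*

(i) *$a_\alpha$ is located at the finite set $F_\alpha\subseteq X$, and $b_\alpha$ is located at the finite set $F'_\alpha\subseteq Y$.*

(ii) *If $\alpha\ne\beta$, then $F_\alpha\cap F_\beta=F'_\alpha\cap F'_\beta=\emptyset$ and $\Phi_\rho(a_\alpha,b_\beta)\in R$ for all $\rho\in\Lambda$.*

Call an integral form $\Psi$ *unwanted* if $\Psi-\Phi_\rho$ has infinite rank for every $\rho\in Q\Lambda$.

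**Main Lemma 2.6.** *An admissible sequence of length $\tau<\mathfrak c$ has an admissible extension by one term $(a,b,F,F')$ which meets any one prescribed requirement of the following kinds.*

(i) *For a given $c\in P\setminus\mathbb D$: $b=0$ and $\Phi(a,c)\notin R$.*

(i′) *For a given $c\in P\setminus\mathbb D$: $a=0$ and $\Phi(c,b)\notin R$.*

(ii) *For a given unwanted form $\Psi$: $\Psi(a,b)\notin R$, while $\Phi_\rho(a,b)\in R$ for all $\rho\in\Lambda$.*

(iii) *For a given $0\ne\pi\in\Lambda$: $\Phi_\pi(a,b)\notin R$.*

**Proof.** Call $x\in X$ *available* if it lies in no $F_\alpha$ and is incident with only countably many points of $\bigcup_\alpha F'_\alpha$. Define available points of $Y$ symmetrically. By Lemma 2.3 every thick set has an available branch.

Suppose finite sets $F\subseteq X$ and $F'\subseteq Y$ of available points have been chosen. Let $N$ be the set of $\alpha<\tau$ for which $F\times F'_\alpha$ or $F_\alpha\times F'$ contains an incident pair. It is countable by the disjointness in Definition 2.5(ii). Let $d_0,d_1,\dots\in\mathbb D$ list $0$ and all elements $\rho a_\alpha$ and $\rho^\top b_\alpha$ with $\alpha\in N$ and $\rho\in\Lambda$. Put
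$$W_n=\{u\in\Omega:\Phi(u,\mathbf e_j)=\Phi(u,d_j)=0\text{ for all }j<n\}.$$
For any choice of
$$u_n\in q_nS\cap U_{F,n}\cap W_n,\qquad v_n\in q_nS\cap U_{F',n}\cap W_n,\tag{2.6}$$
the elements $a=\sum u_n$ and $b=\sum v_n$ give an admissible extension. For $\alpha\notin N$ this follows from (2.5). For $\alpha\in N$, the series for $\Phi_\rho(a,b_\alpha)$ and $\Phi_\rho(a_\alpha,b)$ have only finitely many nonzero terms, all in $R$.

For (i), take an available branch $x$ of the thick set from Lemma 2.2(c), and put $F=\{x\}$ and $F'=\emptyset$. That lemma gives $u_n\in U_{x\restriction n}\cap W_n$ with $\Phi(u_n,c)\ne0$. After scaling, $u_n\in q_nS$. By (2.1), replacing some of the $u_n$ by $0$ gives $\Phi(a,c)\notin R$. Case (i′) is symmetric.

We treat (ii) and (iii) together. In (ii) put $\Gamma=\Lambda$. In (iii) put $\Gamma=0$ and $\Psi=\Phi_\pi$. In both cases $\Psi-\Phi_\rho$ has infinite rank for all $\rho\in Q\Gamma$. We claim that there are finite sets $F,F'$ of available points such that
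$$\Psi-\Phi_\rho\text{ has infinite rank on }U_{F,n}\times U_{F',n}\quad\text{for all }n\in\omega,\ \rho\in Q\Gamma.\tag{2.7}$$

First let $\Theta$ be any form of infinite rank. Apply Lemma 2.2(b) to the family of all $U$ such that $\Theta$ has finite rank on $U\times\Omega$, and take an available branch $x\in X$. Then apply Lemma 2.2(b) to the family of all $V$ such that $\Theta$ has finite rank on $U_{x\restriction n}\times V$ for some $n$. This family is closed under sums because the $U_{x\restriction n}$ decrease, and it omits $\Omega$ by the choice of $x$. Take an available branch $y\in Y$. Then $\Theta$ has infinite rank on every $U_{x\restriction n}\times U_{y\restriction n}$.

Choose such a pair $(x,y)$ for $\Theta=\Psi$. If $F=\{x\}$ and $F'=\{y\}$ satisfy (2.7), the claim holds. Otherwise there is $\rho_*\in Q\Gamma$ such that $\Psi-\Phi_{\rho_*}$ has finite rank on $U_{x\restriction n}\times U_{y\restriction n}$ for all large $n$. Then $\Phi_{\rho_*}$ has infinite rank there, so $x$ and $y$ are incident by Lemma 2.2(a). By the same lemma, for $\rho\ne\rho_*$ the form
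$$\Psi-\Phi_\rho=(\Psi-\Phi_{\rho_*})+\Phi_{\rho_*-\rho}$$
has infinite rank on these products, and hence on $U_{x\restriction n}\times U_{y\restriction n}$ for all $n$. Now choose a second pair $(x',y')$ for $\Theta=\Psi-\Phi_{\rho_*}$. The sets $F=\{x,x'\}$ and $F'=\{y,y'\}$ satisfy (2.7).

List $\Gamma$ as $\rho_0,\rho_1,\dots$, allowing repetitions. Recursively choose $u_n,v_n$ as in (2.6) such that
$$\Psi(u_n,v_n)\ne0,\qquad\Psi(u_m,v_n)=\Psi(u_n,v_m)=0\quad(m<n),$$
$$\Phi_{\rho_j}(u_m,v_n)=\Phi_{\rho_j}(u_n,v_m)=0\quad(j,m\le n).$$
To see that this is possible, note that membership in $W_n$ and the conditions with $m<n$ define subspaces of finite codimension in $U_{F,n}$ and $U_{F',n}$. Statement (2.7) persists on these subspaces. Lemma 2.4 supplies a pair meeting the remaining conditions, and we scale it into $q_nS$.

For $E\subseteq\omega$ put $a=\sum_{n\in E}u_n$ and $b=\sum_{n\in E}v_n$. In the double series for $\Phi_{\rho_j}(a,b)$, only terms with both indices below $j$ can be nonzero. So $\Phi_{\rho_j}(a,b)\in R$. On the other hand,
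$$\Psi(a,b)=\sum_{n\in E}\Psi(u_n,v_n),$$
and by (2.1) we can choose $E$ so that this is not in $R$. $\square$

**Definition 2.7.** *Consider an admissible sequence of length $\mathfrak c$, together with pairwise distinct indices $\alpha(\zeta,\varepsilon,\pi)$ for $\zeta<\mathfrak c$, $\varepsilon<2$ and $0\ne\pi\in\Lambda$. Call all other indices common. The sequence is full if the following holds.*

(i) *$\Phi_\rho(a_\alpha,b_\alpha)\in R$ for all common $\alpha$ and all $\rho\in\Lambda$.*

(ii) *For each $c\in P\setminus\mathbb D$ there are common $\alpha,\beta$ with $\Phi(a_\alpha,c)\notin R$ and $\Phi(c,b_\beta)\notin R$.*

(iii) *For each unwanted $\Psi$ there is a common $\alpha$ with $\Psi(a_\alpha,b_\alpha)\notin R$.*

(iv) *$\Phi_\pi(a_\alpha,b_\alpha)\notin R$ for $\alpha=\alpha(\zeta,\varepsilon,\pi)$.*

**Lemma 2.8.** *There is a full sequence.*

**Proof.** There are $\mathfrak c$ requirements: two for each $c\in P\setminus\mathbb D$, one for each unwanted form, and one for each triple $(\zeta,\varepsilon,\pi)$. List them in order type $\mathfrak c$ and meet them in turn by the Main Lemma. Admissibility is preserved at limits. $\square$

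For $A\subseteq\mathbb D_I$ put
$$A^\circ=\{c\in P_I:\Phi(a,c)\in R\text{ for all }a\in A\}.$$
This is a pure submodule of $P_I$ containing $S_I$, since $R$ is pure in the torsion-free module $\widehat R$. Call $(H_1,H_2)$ a *dual pair on $I$* if $H_1,H_2\subseteq\mathbb D_I$, $H_1^\circ=H_2$ and $H_2^\circ=H_1$. The next argument is that of [9, Lemma 2.6].

**Lemma 2.9.** *In a dual pair, $\Phi$ identifies each module with the dual of the other. Both modules are reflexive.*

**Proof.** Given $\varphi\in H_1^*$, put $c=(\varphi\mathbf e_i)_{i\in I}$. By continuity $\varphi=\Phi(\ ,c)$, so $c\in H_1^\circ=H_2$. Clearly $c$ is unique. The same holds with the indices interchanged, and under these identifications the evaluation maps are the identity maps. $\square$

Fix a full sequence and a function $z:\mathfrak c\to2$. Define two sets.

- $A^z$ consists of all $\rho a_\alpha$ with $\rho\in\Lambda$, where $\alpha$ is common or has the form $\alpha(\zeta,z(\zeta),\pi)$.
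- $B^z$ consists of all $\rho^\top b_\alpha$ with $\rho\in\Lambda$, where $\alpha$ is common or has the form $\alpha(\zeta,1-z(\zeta),\pi)$.

Admissibility and Definition 2.7(i) give $\Phi(A^z,B^z)\subseteq R$. Put
$$H_2^z=(A^z)^\circ,\qquad H_1^z=(H_2^z)^\circ.$$
By Definition 2.7(ii), $H_2^z\subseteq\mathbb D$, so the second definition makes sense. As $B^z\subseteq H_2^z$, the same condition gives $H_1^z\subseteq\mathbb D$. As $A^z\subseteq H_1^z$, we have $(H_1^z)^\circ=H_2^z$. Thus $(H_1^z,H_2^z)$ is a dual pair. Since $A^z$ is closed under $\Lambda$, the module $H_2^z$ is closed under every $\rho^\top$, and hence $H_1^z$ is closed under every $\rho$.

We record two consequences of Definition 2.7(iv). For $0\ne\pi\in\Lambda$,
$$|\pi H_1^z|=|\pi^\top H_2^z|=\mathfrak c,\qquad\text{and}\qquad\pi H_1^z\not\subseteq H_1^{z'}\ \text{ if }z'\ne z.\tag{2.8}$$
Indeed, for indices $\alpha,\beta$ of the form $\alpha(\zeta,\varepsilon,\pi)$, we have $\Phi_\pi(a_\alpha,b_\beta)\notin R$ exactly when $\alpha=\beta$. So the corresponding elements $\pi a_\alpha$ are pairwise distinct, and so are the elements $\pi^\top b_\alpha$. If $z(\zeta)\ne z'(\zeta)$ and $\alpha=\alpha(\zeta,z(\zeta),\pi)$, then $a_\alpha\in H_1^z$ and $b_\alpha\in H_2^{z'}$. Hence $\pi a_\alpha\notin H_1^{z'}$.

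**Lemma 2.10.** *Every homomorphism $\sigma:H_1^z\to H_1^{z'}$ has the form $\rho+\varphi$, where $\rho\in\Lambda$ and $\varphi:H_1^z\to H_1^{z'}$ has finite rank. If $z\ne z'$, then $\rho=0$.*

**Proof.** Define an integral form by $\Psi(u,v)=\Phi(\sigma u,v)$ for $u,v\in S$. By continuity, $\Psi(a,b)=\Phi(\sigma a,b)$ for $a\in H_1^z$ and $b\in\mathbb D$. So $\Psi(a_\alpha,b_\alpha)\in R$ for every common $\alpha$, and $\Psi$ is not unwanted. Hence there is $\rho\in Q\Lambda$ such that $\sigma-\rho:S\to Q^\omega$ has finite rank.

Consider the sequences $(r_n1_\Lambda)_n\in S$ with $r_n\in R$. Those killed by $\sigma-\rho$ form a nonzero pure submodule of this copy of $R^{(\omega)}$. So for one of them the $r_n$ generate the unit ideal. Its image under $\sigma$ is $(r_n\rho)_n$ and has coordinates in $R$. Thus $r_n\rho\in\Lambda$ for all $n$, and so $\rho\in\Lambda$.

Put $\varphi=\sigma-\rho:H_1^z\to\mathbb D$. By continuity, every $v\in S$ orthogonal to $\varphi S$ is orthogonal to $\varphi H_1^z$. A finite-dimensional subspace of $Q^\omega$ is the annihilator of its annihilator in $\Omega$. Therefore $\varphi H_1^z$ lies in the purification of $\varphi S$. This purification has finite rank and is contained in $H_1^{z'}$. It follows that $\rho H_1^z\subseteq H_1^{z'}$, and (2.8) gives the last assertion. $\square$

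For a homomorphism $\sigma$ between members of dual pairs, let $\sigma_{ij}$ be the $j$-th coordinate of $\sigma\mathbf e_i$. For an endomorphism, let $E_\sigma$ be the graph joining $i$ and $j$ when $p\nmid\sigma_{ij}$ or $p\nmid\sigma_{ji}$.

**Lemma 2.11.** (a) *If a homomorphism $\varphi$ between members of dual pairs on $\omega$ has finite rank, then $p$ divides all but finitely many $\varphi_{ij}$.*

(b) *Let $H$ be a member of a dual pair on $I$, and let $\sigma\in\operatorname{End}H$ be surjective. If all components of $E_\sigma$ are finite, then $\sigma$ is injective.*

**Proof.** (a) The image is free of finite rank. So by Lemma 2.9, $\varphi=\sum_{l<m}\Phi(\ ,c_l)d_l$ with $c_l,d_l\in\mathbb D$. These elements have finite support modulo $p$.

(b) We have $H/pH=(R/pR)^{(I)}$. The induced map on this vector space is a surjective direct sum of endomorphisms of finite-dimensional spaces, so it is injective. Hence $\ker\sigma\subseteq pH$. By torsion-freeness $\ker\sigma=p\ker\sigma$, which forces $\ker\sigma=0$ inside $P_I$. $\square$

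**Proof of Theorem 1.2.** Parts (i) and (iii) follow from the construction, (2.8) and Lemma 2.9.

For $i=1$, parts (iv) and (v) follow from Lemma 2.10, and the sum in (iv) is direct by (2.8). For $i=2$ they follow by duality. Indeed, every map $H_2^z\to H_2^{z'}$ is the dual of a map $H_1^{z'}\to H_1^z$, the dual of $\rho$ is $\rho^\top$, and duals of maps of finite rank have finite rank.

For (ii), only slenderness needs proof. Let $f:P\to H_1^z$ be a homomorphism. Since $R$ is slender,
$$b\longmapsto(\Phi(f\mathbf e_n,b))_{n\in\omega}$$
maps $H_2^z$ into $S$. This is an endomorphism of $H_2^z$ with countable image, so it has finite rank by (iv) and (2.8). Its image therefore involves only finitely many coordinates. As $S\subseteq H_2^z$, we get $f\mathbf e_n=0$ for almost all $n$. The argument for $H_2^z$ is the same.

Finally let $\Lambda=R$. By (iv) and Lemma 2.11(a), the graph of any endomorphism has only finitely many edges other than loops. So $H_i^z$ is Hopfian by Lemma 2.11(b). An idempotent endomorphism is congruent to $0$ or $1$ modulo $\operatorname{Fin}H_i^z$, which gives essential indecomposability. $\square$

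**Remark.** Under Martin's axiom, every dual module $H$ of infinite rank with $|H|<\mathfrak c$ satisfies $H\cong H\oplus R$ (compare Eda [5]). To see this, take a countable submodule $W\subseteq H^*$ of infinite rank. Consider the sets $\{w\in W:w(h)=0\}$ for $h\in H$, together with the complements in $W$ of its pure submodules of finite rank. There are fewer than $\mathfrak c$ of these sets, and their finite intersections are infinite. Martin's axiom gives an infinite $B\subseteq W$ almost contained in each of them. Then $h\mapsto(w(h))_{w\in B}$ maps $H$ onto a submodule of $R^{(B)}$ of infinite rank. This image is free, so it splits off.

## 3. LARGE REFLEXIVE MODULES

Fix an infinite cardinal $\lambda$. By Lemma 2.9, Theorem 1.1 is a consequence of the following.

**Theorem 3.1.** *There is a dual pair $(G_1,G_2)$ on $\lambda$ whose members are slender, Hopfian and of cardinality $\lambda^{\aleph_0}$.*

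**Corollary 3.2.** *There are reflexive abelian groups $G$ of arbitrarily large cardinality with $G\not\cong G\oplus\mathbb Z$.*

Almost disjoint families were used to construct large reflexive groups by Shelah [12], who needed families with special properties. With Theorem 1.2 at hand, any maximal almost disjoint family gives reflexivity. To obtain Hopfian modules we also make use of the ordering of $\lambda$.

For each $\delta\le\lambda$ of cofinality $\omega$, fix a strictly increasing sequence $\delta[k]$ $(k\in\omega)$ with supremum $\delta$. For every $\delta\le\lambda$ define the *level function* $\ell_\delta:\lambda+1\to\omega+1$ by
$$\ell_\delta(\alpha)=\begin{cases}\omega&\text{if }\alpha=\delta,\\ \min\{k:\alpha\le\delta[k]\}&\text{if }\alpha<\delta\text{ and }\operatorname{cf}\delta=\omega,\\ 0&\text{otherwise.}\end{cases}$$
Ordinals carry the order topology. If $K\subseteq\lambda+1$ is countable and closed and $\delta\in K$, then $\ell_\delta$ is continuous on $K$. Moreover, a sequence $\alpha_n\in K$ converges to $\delta$ exactly when $\ell_\delta(\alpha_n)\to\omega$. Here we use that $\delta$ is isolated in $K$ unless $\operatorname{cf}\delta=\omega$.

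**Lemma 3.3.** *Let $E$ be a locally finite graph on $\lambda$, with loops allowed. Suppose that whenever $(\alpha_n,\beta_n)\in E$ for all $n$, and the two sequences are strictly increasing with suprema $\delta$ and $\epsilon$, there is an $n$ with $\ell_\delta(\alpha_n)=\ell_\epsilon(\beta_n)$. Then all components of $E$ are finite.*

**Proof.** Suppose that $O$ is an infinite component. It is countable, so its closure $K$ in $\lambda+1$ is countable, compact and metrizable. Let $\overline E$ be the closure of $E\cap O^2$ in $K^2$. We first show:

(3.1) *Each $(\delta,\epsilon)\in K^2$ has an open neighbourhood in which all $(\alpha,\beta)\in\overline E$ satisfy $\ell_\delta(\alpha)=\ell_\epsilon(\beta)$.*

Since the level functions are continuous, it suffices to prove this for $E\cap O^2$. If it fails, there are edges $(\alpha_n,\beta_n)\to(\delta,\epsilon)$ with $\ell_\delta(\alpha_n)\ne\ell_\epsilon(\beta_n)$. None of these edges equals $(\delta,\epsilon)$, so none occurs infinitely often. By local finiteness, no ordinal occurs infinitely often in either coordinate. Along a subsequence both coordinates then increase strictly, contrary to the hypothesis.

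Taking $\alpha=\delta$ in (3.1), we see that each $\epsilon\in K$ has a neighbourhood containing no $\overline E$-neighbour of $\delta$ except possibly $\epsilon$. By compactness, $\overline E$ is locally finite.

Call $L\subseteq K$ *large* if it is nonempty and closed, and all components of $\overline E$ restricted to $L$ are infinite. We claim:

(3.2) *If $C\subseteq K$ is infinite and connected under $\overline E$, then its set $C'$ of accumulation points is large.*

The set $C'$ is nonempty and closed. Suppose that $\Delta$ is a finite component of $\overline E$ restricted to $C'$. For $k\in\omega$ put
$$C_k=\{\alpha\in C:\ell_\delta(\alpha)=k\text{ for some }\delta\in\Delta\}.$$
Each point lies in only finitely many $C_k$. Infinitely many $C_k$ are nonempty, because $\Delta\subseteq C'$. So for infinitely many $k$, connectedness gives an edge $(\alpha_k,\beta_k)\in\overline E$ with $\alpha_k\in C_k$ and $\beta_k\in C\setminus C_k$.

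Pass to a subsequence along which $\ell_\delta(\alpha_k)=k$ for one fixed $\delta\in\Delta$, and $\beta_k$ converges to some $\epsilon\in K$. Then $\alpha_k\to\delta$, so $(\delta,\epsilon)\in\overline E$. By (3.1), eventually $\ell_\epsilon(\beta_k)=k$. In particular $\beta_k\ne\epsilon$, so $\epsilon\in C'$ and hence $\epsilon\in\Delta$. But then $\beta_k\in C_k$, a contradiction. This proves (3.2).

Thus $O'$ is large. The intersection of a nonempty chain of large sets is also large. It is nonempty by compactness. Given a point of the intersection and $n\in\omega$, only finitely many simple paths of length $n$ start at that point. Each member of the chain contains one of them, so one of them lies in all members.

By Zorn's lemma there is a minimal large set $L$. Let $C$ be a component of $L$. By (3.2), $C'$ is a large subset of $L$. It omits the least element of $L$, which contradicts minimality. $\square$

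**Proof of Theorem 3.1.** The branches of the tree ${}^{<\omega}\lambda$ give an almost disjoint family of $\lambda^{\aleph_0}$ countably infinite subsets of $\lambda$. Shrink its members to order type $\omega$, and extend it to a maximal almost disjoint family $\mathcal M$ of sets of order type $\omega$. Then every infinite subset of $\lambda$ has infinite intersection with some member of $\mathcal M$.

For $I\in\mathcal M$ with increasing enumeration $(i_n)_{n\in\omega}$, define its *type* $t_I\in{}^\omega\omega$ by
$$t_I(n)=\ell_{\sup I}(i_n).$$
Apply Theorem 1.2 with $\Lambda=R$, and assign different indices $z$ to the different elements of ${}^\omega\omega$. Transport the pair assigned to $t_I$ along the increasing enumeration of $I$. This gives a dual pair $(H_1^I,H_2^I)$ on $I$, which we regard as lying in $P_\lambda$. Put
$$G_1=\Big(\bigcup_{I\in\mathcal M}H_2^I\Big)^\circ=\{a\in P_\lambda:a\restriction I\in H_1^I\text{ for all }I\in\mathcal M\}.$$

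If $a\in P_\lambda\setminus\mathbb D_\lambda$, then some $q_n$ fails to divide infinitely many coordinates of $a$. So $a\restriction I\notin\mathbb D_I$ for some $I\in\mathcal M$. Hence $G_1\subseteq\mathbb D_\lambda$, and we may put $G_2=G_1^\circ$.

Almost disjointness gives $H_1^I\subseteq G_1$. So $b\restriction I\in H_2^I$ for all $b\in G_2$ and $I\in\mathcal M$, and therefore $G_2\subseteq\mathbb D_\lambda$ as well. Since $G_2$ contains every $H_2^I$, we get $G_2^\circ=G_1$. Thus $(G_1,G_2)$ is a dual pair, and restriction to $I$ is a retraction of $G_i$ onto $H_i^I$.

Elements of $\mathbb D_\lambda$ have countable support, so $|G_i|\le\lambda^{\aleph_0}$. Each $H_i^I$ contains an element of infinite support, and these elements differ for different $I$. So $|G_i|=\lambda^{\aleph_0}$.

To prove slenderness, suppose that $f:P\to G_i$ has $f\mathbf e_n\ne0$ for infinitely many $n$. For each such $n$ pick $\alpha_n$ in the support of $f\mathbf e_n$. Since $R$ is slender, no ordinal is picked infinitely often. So some $I\in\mathcal M$ contains infinitely many of the $\alpha_n$. Following $f$ by restriction to $I$ now contradicts the slenderness of $H_i^I$.

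It remains to show that the $G_i$ are Hopfian. Let $\sigma\in\operatorname{End}G_1$. The rows of its matrix belong to $G_1$, and by Lemma 2.9 its columns belong to $G_2$. Both modules lie in $\mathbb D_\lambda$, so $E_\sigma$ is locally finite.

We verify the remaining hypothesis of Lemma 3.3. Let $(\alpha_n,\beta_n)\in E_\sigma$, where the sequences increase strictly with suprema $\delta$ and $\epsilon$. Pass to a subsequence, and interchange the two sequences if necessary, so that $p\nmid\sigma_{\alpha_n\beta_n}$ for all $n$. Passing to further subsequences, we may assume that all $\alpha_n$ lie in one $I\in\mathcal M$ and all $\beta_n$ in one $J\in\mathcal M$. Then $\sup I=\delta$ and $\sup J=\epsilon$.

By Lemma 2.11(a), the homomorphism
$$H_1^I\longrightarrow H_1^J,\qquad a\longmapsto(\sigma a)\restriction J$$
has infinite rank. So $t_I=t_J$ by Theorem 1.2(v). Identify $I$ and $J$ with $\omega$ by their increasing enumerations. By Theorem 1.2(iv), the homomorphism is then a scalar plus a map of finite rank. By Lemma 2.11(a) again, for almost all $n$ the ordinals $\alpha_n$ and $\beta_n$ occupy the same position $m$ in $I$ and $J$, respectively. For these $n$,
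$$\ell_\delta(\alpha_n)=t_I(m)=t_J(m)=\ell_\epsilon(\beta_n).$$

Lemma 3.3 shows that all components of $E_\sigma$ are finite, so $G_1$ is Hopfian by Lemma 2.11(b). Every endomorphism of $G_2$ is the dual of an endomorphism of $G_1$. The two have transposed matrices and hence the same graph, so $G_2$ is Hopfian too. $\square$

**Remark.** The modules $G_i$ have the summands $H_i^I$ and are not essentially indecomposable. By [9, Theorem 1.1], no dual group of cardinality at least a supercompact cardinal is essentially indecomposable. We have not decided whether ZFC provides essentially indecomposable reflexive groups of some cardinality greater than $\mathfrak c$.

## REFERENCES

[1] S. A. Amitsur, *Generalized polynomial identities and pivotal monomials*, Trans. Amer. Math. Soc. 114 (1965), 210–226.

[2] H. Bass, *Finitistic dimension and a homological generalization of semi-primary rings*, Trans. Amer. Math. Soc. 95 (1960), 466–488.

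[3] A. Blass, R. Göbel, *Subgroups of the Baer-Specker group with few endomorphisms but large dual*, Fund. Math. 149 (1996), 19–29.

[4] A. L. S. Corner, R. Göbel, *Essentially rigid floppy subgroups of the Baer-Specker group*, Manuscripta Math. 94 (1997), 319–326.

[5] K. Eda, *A note on subgroups of $\mathbb Z^{\mathbb N}$*, in: Abelian Group Theory, Lecture Notes in Math. 1006, Springer, 1983.

[6] P. Eklof, A. Mekler, *Almost Free Modules: Set-theoretic Methods*, North-Holland, 1990.

[7] R. Göbel, S. Shelah, *Some nasty reflexive groups*, Math. Z. 237 (2001); arXiv:math/0003164.

[8] R. Göbel, S. Shelah, *Decompositions of reflexive modules*, Arch. Math. 76 (2001); arXiv:math/0003165.

[9] R. Göbel, S. Shelah, *Reflexive subgroups of the Baer-Specker group and Martin's axiom*, arXiv:math/0009062.

[10] K. R. Goodearl, P. Menal, J. Moncasi, *Free and residually artinian regular rings*, J. Algebra 156 (1993), 407–432.

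[11] S. Mazurkiewicz, *Sur un ensemble plan qui a avec chaque droite deux et seulement deux points communs*, C. R. Soc. Sci. Varsovie 7 (1914), 382–384.

[12] S. Shelah, *Reflexive abelian groups and measurable cardinals and full MAD families*, Algebra Universalis 63 (2010); arXiv:math/0703493.

[13] S. Shelah, *MAD saturated families and SANE player*, Canad. J. Math. 63 (2011), 1416–1435.
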